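\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\bD}{\bar{D}}

\begin{document}

\title[A Short Proof of the Toroidal Positive Energy Theorem]{A Short Proof of the Positive Energy Theorem for Asymptotically Hyperboloidal Initial Data Sets With Toroidal Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive energy theorem of Alaee-Hung-Khuri for 3-dimensional asymptotically hyperboloidal initial data with toroidal infinity and weakly trapped boundary. It consists of solving a linear Dirac equation on a compact domain and completing a square on the outer boundary. No estimate for the solution is needed. The assumptions on the second homology and on the genus of inner trapped components are removed, both in the inequality and in the accompanying rigidity theorem.
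\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

When conformal infinity is a torus, the sign of the total energy depends on the topology of the interior. The Horowitz-Myers geon \cite{HM}, which lives on a solid torus, is complete and satisfies the energy condition, yet has negative energy. Alaee-Hung-Khuri \cite{AHK} proved that the energy is nonnegative if the manifold retracts onto the torus at infinity, has weakly trapped boundary, and obeys two further topological restrictions. The purpose of this paper is to give a much shorter proof, in which those two restrictions play no role.

Throughout, $(M,g,k)$ is a smooth initial data set: $(M,g)$ is a connected orientable Riemannian 3-manifold with nonempty compact boundary, and $k$ is a symmetric 2-tensor. Its energy and momentum densities are
\begin{equation}
\mu=\tfrac12\left(R_g+(\Tr_g k)^2-|k|^2\right),\qquad J=\dv_g\left(k-(\Tr_g k)g\right),
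\end{equation}
and the \textit{dominant energy condition} is the inequality $\mu\geq|J|$. A closed surface $\Sigma$ with unit normal $\nu$ has second fundamental form $II=\nabla\nu|_\Sigma$, mean curvature $H=\Tr_\Sigma II$, null second fundamental forms $\chi^\pm=II\pm k|_\Sigma$, and null expansions $\theta_\pm=H\pm\Tr_\Sigma k$. The normal always points towards infinity, so along $\partial M$ it points into $M$. A surface is \textit{weakly outer trapped} if $\theta_+\leq0$, \textit{weakly inner trapped} if $\theta_-\leq 0$, and a MOTS if $\theta_+=0$.

The data are \textit{asymptotically hyperboloidal with toroidal infinity} if the complement of a compact set is identified with $(1,\infty)\times T^2$, on which
\begin{equation}\label{asym}
g=b+r^{-1}\mathbf{m}+Q_g,\qquad k+g=r^{-1}\mathbf{p}+Q_k,\qquad b=r^{-2}dr^2+r^2\hat g.
\end{equation}
Here $\hat g$ is a flat metric on $T^2$, $\mathbf{m}$ and $\mathbf{p}$ are symmetric 2-tensors on $T^2$, and
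\begin{equation}\label{decay}
|Q_g|_b+|\nabla^b Q_g|_b+|Q_k|_b=o(r^{-3}).
\end{equation}
The fall-off required in \cite{AHK} implies \eqref{decay}. The total energy is
\begin{equation}
E=\frac{1}{|T^2|}\int_{T^2}\Tr_{\hat g}(3\mathbf{m}-2\mathbf{p})\,dA_{\hat g}.
\end{equation}
We write $T_s$ for the torus $\{r=s\}$, and $M_s$ for the compact region bounded by $T_s$ and $\partial M$. Following \cite{AHK,EGM}, $M$ satisfies the \textit{homotopy condition with respect to conformal infinity} if, for some $s$, there is a continuous map $\rho:M\to T_s$ whose restriction to $T_s$ is homotopic to the identity.

\begin{theorem}\label{thm:PMT}
Let $(M,g,k)$ be asymptotically hyperboloidal with toroidal infinity. Assume the dominant energy condition and the homotopy condition with respect to conformal infinity. If each component of $\partial M$ is weakly outer trapped or weakly inner trapped, then $E\geq0$.
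\end{theorem}

This contains \cite[Theorem 1.1]{AHK}, where it is also assumed that $H_2(M,\partial M;\mathbb{Z})=0$ and that the inner trapped components are spheres. The same assumptions can be dropped from the rigidity statement \cite[Theorem 1.2]{AHK}.

\begin{theorem}\label{thm:rigidity}
In the setting of Theorem \ref{thm:PMT}, suppose that $E=0$. Then $M$ is diffeomorphic to $[1,\infty)\times T^2$ in such a way that, for every $t\geq 1$:
\begin{enumerate}
\item $\Sigma_t=\{t\}\times T^2$ has $\chi^+=0$, and in particular is a MOTS;
\item the induced metric on $\Sigma_t$ is flat;
\item $\mu=|J|=-J(\nu_t)$ along $\Sigma_t$, where $\nu_t$ is the unit normal towards infinity.
\end{enumerate}
If also $k=-g$, then $(M,g)$ is isometric to the Kottler slice $([c,\infty)\times T^2,b)$ for some $c>0$. A rescaling of $r$ and $\hat g$ makes $c=1$.
\end{theorem}

Three methods have been applied to this problem. The proof in \cite{AHK} uses level sets of spacetime harmonic functions. It requires the prime decomposition of $M$, an iteration to select boundary values for a nonlinear equation, and barriers and gradient estimates in the end. Chai-Chen-Pyo \cite{CCP} follow this scheme to obtain a spectral version. The results of Chru\'sciel-Galloway-Nguyen-Paetz \cite{CGNP} and Galloway-Tsang \cite{GT} are Riemannian. They rest on the existence and regularity theory of MOTS, and in dimension 3 they assume that the mass aspect function has a sign. Finally, Chru\'sciel-Maerten-Tod \cite{CMT} carry out Witten's argument \cite{W} for asymptotically anti-de Sitter data with toroidal infinity and trapped boundary, under the hypothesis that the trivial spin structure of the end extends to the interior. There the Dirac equation is solved on the complete manifold by means of a weighted Poincar\'e inequality, and the flux at infinity is then identified with the energy. For $k=-g$ and their decay conditions, the inequality $E\geq 0$ also follows from their theorem together with Lemma \ref{lem:frame} below.

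Our proof is spinorial as well, but it involves no analysis on a noncompact manifold. The homotopy condition extends the coordinate frame of the end to all of $M$, so spinors are simply $\mathbb{C}^2$-valued functions. On $M_s$ we solve Witten's equation, prescribing one of the two components to be constant on $T_s$. The other component is unknown, but it enters the boundary integral through a quadratic polynomial with leading coefficient $-\frac12\theta_-\approx-2$. Completing the square removes it, and what remains is an explicit integral that tends to $\frac14|T^2|E$. Beyond elementary topology, three textbook facts are quoted: the parallelizability of orientable 3-manifolds, the Lichnerowicz formula, and the Fredholm alternative for a local elliptic boundary condition on a compact manifold.

The spinorial tools are not new. The identity of Section \ref{sec3} is Witten's, and the condition on $\partial M$ is that of Gibbons-Hawking-Horowitz-Perry \cite{GHHP}. Prescribing one component on an outer boundary and exploiting the sign of a null expansion goes back to Ludvigsen-Vickers \cite{LV} and Dougan-Mason \cite{DM}. Proposition \ref{pro:bvp} is a variant of their argument and of the boundary inequalities of Hijazi, Montiel, and Raulot \cite{HiM,HMR,R1}; see \cite{Chow,R2} for recent related inequalities for fill-ins. Compact domains were used for the mass at spherical infinity by Barbosa-de Lima-Gir\~ao \cite{BLG}, and the passage from a parallel spinor to a product structure in Section \ref{sec6} follows Gl\"ockle's treatment of compact bands \cite{Gl}. What is contributed here is the observation that this inequality, tested on a constant spinor in the frame supplied by the homotopy condition, already proves Theorem \ref{thm:PMT}. We do not address Theorems 1.3 and 1.4 of \cite{AHK}, which concern bounds in terms of spacetime harmonic functions and compact initial data.

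The frame is constructed in Section \ref{sec2}, the integral identity is derived in Section \ref{sec3}, and the boundary value problem is solved in Section \ref{sec4}. Theorem \ref{thm:PMT} follows in Section \ref{sec5}. Section \ref{sec6} is needed only for Theorem \ref{thm:rigidity}.

\section{The Topology of the Initial Data}
\label{sec2}

Let $\partial_1,\partial_2$ be a parallel orthonormal frame of $(T^2,\hat g)$. The \textit{standard frame} of the end is the $g$-orthonormal frame obtained from $(\partial_1,\partial_2,\partial_r)$ by the Gram-Schmidt process. Its third vector is the unit normal of the coordinate tori. The next lemma is the only place where the homotopy condition is used.

\begin{lemma}\label{lem:frame}
There is a smooth orthonormal frame $(e_1,e_2,e_3)$ on $M$ which equals the standard frame on $\{r\geq r_0\}$, for some $r_0$.
\end{lemma}

\begin{proof}
By the homotopy extension property we may assume that $\rho:M\to T_s$ restricts to the identity on $T_s$. Compact orientable 3-manifolds are parallelizable (apply \cite{St} to the double), so $M_s$ has an orthonormal frame $e'$. Along $T_s$ the standard frame equals $e'A$ for some map $A:T_s\to O(3)$. The frame $e'(A\circ\rho)$ on $M_s$ and the standard frame on $\{r\geq s\}$ thus fit together continuously. Smooth the result without changing it on $\{r\geq s+1\}$, and orthonormalize.
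\end{proof}

\section{An Integral Identity}
\label{sec3}

Fix this frame. A \textit{spinor} is a smooth map $\psi:M\to\mathbb{C}^2$, and $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. Let $\sigma_1,\sigma_2,\sigma_3=\mathrm{diag}(1,-1)$ be the Pauli matrices. Summing over repeated indices, set
\begin{equation}\label{conn}
\sigma_X=g(X,e_j)\sigma_j,\qquad
\nabla_X\psi=X(\psi)-\tfrac14 g(\nabla_Xe_i,e_j)\sigma_i\sigma_j\psi,\qquad D=\sigma_i\nabla_i.
\end{equation}
Then $\nabla$ is the spin connection of the spin structure defined by the frame, with Clifford multiplication $\sqrt{-1}\,\sigma$. It is metric, $\sigma$ is parallel and Hermitian, and
\begin{equation}\label{lich}
\sigma_X\sigma_Y+\sigma_Y\sigma_X=2g(X,Y),\qquad -D^2=\nabla^*\nabla+\tfrac14R_g.
\end{equation}
The second equation is the Lichnerowicz formula \cite[Theorem II.8.8]{LM}. Nothing else about $\sigma$ is used in this section, so the results below hold equally for $-\sigma$.

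Witten's connection and operator are
\begin{equation}
\bn_i=\nabla_i+\tfrac12k_{ij}\sigma_j,\qquad \bD=\sigma_i\bn_i=D+\tfrac12\Tr_gk.
\end{equation}
To a spinor we associate the vector fields
\begin{equation}
V_j=\langle\psi,\sigma_j\psi\rangle,\qquad W_i=\langle\psi,\bn_i\psi-\sigma_i\bD\psi\rangle.
\end{equation}
Note that $|V|\leq|\psi|^2$, since $|V|^2=\langle\psi,\sigma_V\psi\rangle\leq|V||\psi|^2$. Along a closed surface $\Sigma$ with unit normal $\nu$, let $S_\pm$ be the $\pm1$-eigenbundles of $\sigma_\nu$, and split $\psi=\psi_++\psi_-$ accordingly. With Greek indices referring to an orthonormal frame of $\Sigma$, define the tangential operator $B=\sigma_\alpha\sigma_\nu\bn_\alpha$.

\begin{proposition}\label{pro:id}
Every spinor $\psi$ satisfies
\begin{gather}
\dv W=|\bn\psi|^2-|\bD\psi|^2+\tfrac12\left(\mu|\psi|^2+J(V)\right),\label{div}\\
\int_\Sigma g(W,\nu)\,dA=\int_\Sigma\left(2\langle\psi_-,B\psi_+\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2\right)dA.\label{flux}
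\end{gather}
\end{proposition}

\begin{proof}
Put $\pi=k-(\Tr_gk)g$, so that $W_i=\langle\psi,\nabla_i\psi-\sigma_iD\psi\rangle+\frac12\pi_{ij}V_j$. By \eqref{lich},
\[
\dv W=|\nabla\psi|^2-|D\psi|^2+\tfrac14R_g|\psi|^2+\pi_{ij}\langle\nabla_i\psi,\sigma_j\psi\rangle+\tfrac12J(V).
\]
Expanding the squares gives
\[
|\bn\psi|^2-|\bD\psi|^2=|\nabla\psi|^2-|D\psi|^2+\pi_{ij}\langle\nabla_i\psi,\sigma_j\psi\rangle+\tfrac14\left(|k|^2-(\Tr_gk)^2\right)|\psi|^2,
\]
and \eqref{div} follows by subtraction.

In $g(W,\nu)$ the normal derivatives cancel, leaving $g(W,\nu)=\langle\psi,B\psi\rangle$, where
\begin{equation}\label{B}
B=\sigma_\alpha\sigma_\nu\nabla_\alpha-\tfrac12(\Tr_\Sigma k)\sigma_\nu+\tfrac12k_{\alpha\nu}\sigma_\alpha.
\end{equation}
The matrices $\sigma_\alpha\sigma_\nu$ are skew-Hermitian. At a point where the frame of $\Sigma$ is geodesic we have $\nabla_\alpha(\sigma_\alpha\sigma_\nu)=-H+II_{\alpha\beta}\sigma_\alpha\sigma_\beta=0$. Integration by parts therefore shows that $B$ is formally self-adjoint on $\Sigma$. Next, \eqref{B} and $\nabla_\alpha\sigma_\nu=II_{\alpha\beta}\sigma_\beta$ yield
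\[
B\sigma_\nu+\sigma_\nu B=-H\sigma_\nu-\Tr_\Sigma k.
\]
Applying this to $\psi_\pm$ and pairing with $\psi_\pm$, we find $\langle\psi_\pm,B\psi_\pm\rangle=-\frac12\theta_\pm|\psi_\pm|^2$. The two mixed terms of $\langle\psi,B\psi\rangle$ have equal integrals by self-adjointness, which proves \eqref{flux}.
\end{proof}

\section{The Boundary Value Problem}
\label{sec4}

From now on the hypotheses of Theorem \ref{thm:PMT} are in force. Divide the components of $\partial M$ into two groups, with $\theta_+\leq0$ on $\partial_{\mathrm{out}}M$ and $\theta_-\leq0$ on $\partial_{\mathrm{in}}M$, and impose
\begin{equation}\label{bc}
\psi_-=0\ \text{ on }\partial_{\mathrm{out}}M,\qquad \psi_+=0\ \text{ on }\partial_{\mathrm{in}}M.
\end{equation}
Then \eqref{flux} gives $\int_{\partial M}g(W,\nu)\,dA\geq0$, and we recall that $\nu$ points into $M$ there. Integrating \eqref{div} and using the dominant energy condition, we see that every solution of $\bD\psi=0$ on $M_s$ obeying \eqref{bc} satisfies
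\begin{equation}\label{basic}
\int_{M_s}|\bn\psi|^2\leq\int_{T_s}\left(2\langle\psi_-,B\psi_+\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2\right)dA.
\end{equation}

We will use the Fredholm alternative in the following form \cite[\S7.2, Theorems 7.17 and 7.20, \S8]{BB}. Let $P$ be a Dirac-type operator with symbol $\sigma$ on a compact manifold with boundary. Let $S'$ be a subbundle over the boundary such that $\sigma_\nu^{-1}\sigma_X$ interchanges $S'$ and $(S')^\perp$ for all nonzero $X$ tangent to the boundary. Suppose that the only smooth solution of $P^*\phi=0$ with boundary values orthogonal to $\sigma_\nu S'$ is zero. Then for every smooth $f$, the equation $P\xi=f$ has a smooth solution with boundary values in $S'$.

\begin{proposition}\label{pro:bvp}
Suppose that $\theta_->0$ on $T_s$, and let $\eta$ be a smooth section of $S_+$ over $T_s$. Then there is a spinor $\psi$ on $M_s$ satisfying $\bD\psi=0$, \eqref{bc}, and $\psi_+=\eta$ on $T_s$. Moreover,
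\begin{equation}\label{key}
\int_{M_s}|\bn\psi|^2+\frac14\int_{T_s}\theta_-|\psi_-|^2dA\leq\int_{T_s}\left(\frac{4|B\eta|^2}{\theta_-}-\frac12\theta_+|\eta|^2\right)dA.
\end{equation}
\end{proposition}

\begin{proof}
Consider first the homogeneous problem $\eta=0$. By \eqref{basic}, any solution has $\bn\psi=0$ on $M_s$ and $\psi=0$ on $T_s$. A parallel section which vanishes at one point vanishes identically, so $\psi=0$.

The homogeneous boundary condition requires $\psi\in S'$, where $S'=S_+$ on $\partial_{\mathrm{out}}M$ and $S'=S_-$ on $\partial_{\mathrm{in}}M\cup T_s$. It is of the type described above, because $\sigma_\nu\sigma_X$ anticommutes with $\sigma_\nu$ for tangential $X$. The adjoint problem has the operator $\bD^*=-D+\frac12\Tr_gk$, and a boundary condition in which $S_+$ and $S_-$ are exchanged. This is exactly the homogeneous problem with $\sigma$ replaced by $-\sigma$, so it too has only the zero solution. Now extend $\eta$ to a spinor $\tilde\eta$ supported near $T_s$, solve $\bD\xi=-\bD\tilde\eta$ with boundary values in $S'$, and put $\psi=\tilde\eta+\xi$.

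Inequality \eqref{key} follows from \eqref{basic} and
\[
2\langle\psi_-,B\eta\rangle\leq\tfrac14\theta_-|\psi_-|^2+4\theta_-^{-1}|B\eta|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:PMT}}
\label{sec5}

On $\{r\geq r_0\}$ define
\begin{equation}
\eta=\sqrt r\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
Since $e_3$ is the normal of the coordinate tori, $\eta$ restricts to a section of $S_+$ on each of them. We compute the right-hand side of \eqref{key} for this choice.

For the model data $(b,-b)$ the standard frame is $(r^{-1}\partial_1,r^{-1}\partial_2,r\partial_r)$. It satisfies $\nabla_\alpha e_3=e_\alpha$, $\nabla_\alpha e_\beta=-\delta_{\alpha\beta}e_3$, and $\nabla_3e_j=0$, so that
\[
\bn_\alpha=e_\alpha+\tfrac12\sigma_\alpha(\sigma_3-1),\qquad \bn_3=r\partial_r-\tfrac12\sigma_3.
\]
Both operators annihilate $\eta$. By \eqref{asym} and \eqref{decay}, the quantities $g(\nabla_{e_i}e_j,e_l)$, $k(e_i,e_j)$, and $e_i(\log r)$ differ from their model values by $O(r^{-3})$. Hence for the data $(g,k)$ we have
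\begin{equation}\label{eta}
|\bn\eta|=O(r^{-5/2}),\qquad\text{and so}\qquad |B\eta|^2=O(r^{-5}).
\end{equation}

The terms $Q_g$ and $Q_k$ change the expansions of $T_r$ only by $o(r^{-3})$. Therefore
\begin{align*}
H&=r\partial_r\log\sqrt{\det(r^2\hat g+r^{-1}\mathbf{m})}+o(r^{-3})=2-\tfrac32r^{-3}\Tr_{\hat g}\mathbf{m}+o(r^{-3}),\\
\Tr_{T_r}k&=-2+r^{-3}\Tr_{\hat g}\mathbf{p}+o(r^{-3}),
\end{align*}
which gives
\begin{equation}\label{theta}
\theta_+=-\tfrac12r^{-3}\Tr_{\hat g}(3\mathbf{m}-2\mathbf{p})+o(r^{-3}),\qquad \theta_-=4+o(1).
\end{equation}
In particular, Proposition \ref{pro:bvp} provides a spinor $\psi^s$ on $M_s$ for all large $s$. On $T_s$ we have $|\eta|^2=s$ and $dA=s^2(1+o(1))\,dA_{\hat g}$. Inserting \eqref{eta} and \eqref{theta} into \eqref{key} yields
\begin{equation}\label{final}
0\leq\int_{M_s}|\bn\psi^s|^2+\frac14\int_{T_s}\theta_-|\psi^s_-|^2dA\leq\frac14|T^2|E+o(1)
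\end{equation}
as $s\to\infty$. Thus $E\geq0$. \qed

\section{Proof of Theorem \ref{thm:rigidity}}
\label{sec6}

Assume that $E=0$. We first extract a parallel spinor from \eqref{final}.

\begin{lemma}\label{lem:parallel}
There is a nowhere vanishing spinor $\psi$ on $M$ which satisfies $\bn\psi=0$ and \eqref{bc}, and for which $|\psi-\eta|\to0$ at infinity.
\end{lemma}

\begin{proof}
Enlarge $r_0$ so that $H-|k(e_3,\cdot)|\geq\frac12$ on $\{r\geq r_0\}$, where $H=\dv e_3$ is the mean curvature of the coordinate tori. Any spinor $\xi$ on this region satisfies
\[
\dv(|\xi|^2e_3)=H|\xi|^2+2\langle\xi,\bn_3\xi\rangle-k_{3j}\langle\xi,\sigma_j\xi\rangle\geq\tfrac14|\xi|^2-4|\bn\xi|^2.
\]
Take $\xi=\psi^s-\eta$, which equals $\psi^s_-$ on $T_s$, and integrate to get
\[
\frac14\int_{M_s\setminus M_{r_0}}|\psi^s-\eta|^2\leq\int_{T_s}|\psi^s_-|^2dA+4\int_{M_s\setminus M_{r_0}}|\bn\psi^s-\bn\eta|^2.
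\]
The right-hand side is bounded independently of $s$, by \eqref{final} and because $\bn\eta\in L^2$ by \eqref{eta}.

For each fixed $a>r_0$ there is an inequality
\[
\|\phi\|_{H^1(M_a)}\leq C_a\left(\|\bn\phi\|_{L^2(M_a)}+\|\phi\|_{L^2(M_a\setminus M_{r_0})}\right).
\]
Indeed, otherwise Rellich's theorem would produce a nonzero parallel spinor vanishing on $M_a\setminus M_{r_0}$. Consequently a subsequence of $\psi^s$ converges weakly in $H^1(M_a)$ for every $a$. By \eqref{final} the limit $\psi$ is parallel, and hence smooth. It satisfies \eqref{bc}, and $\xi=\psi-\eta$ lies in $L^2$ on the end.

Since $\bn\xi=-\bn\eta$, we have $|\nabla\xi|\leq C|\xi|+o(1)$. If $|\xi|\geq\varepsilon$ along a divergent sequence of points, then Gronwall's inequality gives $|\xi|\geq\varepsilon/2$ on balls of a fixed radius about all but finitely many of them. The volumes of these balls are bounded below, which contradicts $\xi\in L^2$. Thus $|\xi|\to0$. In particular $\psi$ is not identically zero, and being parallel it vanishes nowhere.
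\end{proof}

Let $V$ be the vector field associated with $\psi$. The Pauli matrices satisfy $|V|=|\psi|^2$, so $V$ has no zeros. Lemma \ref{lem:parallel} shows that
\begin{equation}\label{V}
\nabla_iV_j=-k_{il}\langle\sigma_l\psi,\sigma_j\psi\rangle=-|V|k_{ij},\qquad V=r\left(e_3+o(1)\right)\ \text{ at infinity}.
\end{equation}
Hence the 1-form $\omega$ dual to $V$ is closed. By \eqref{bc} we have $g(V,\nu)=\pm|V|$ on $\partial M$, so each boundary component is a leaf of the foliation $\ker\omega$.

\smallskip
\noindent\textit{The product structure.}
Fix a component $\Sigma$ of $\partial M$, and choose the sign $\epsilon=\pm1$ so that $Z=\epsilon V/|V|^2$ points into $M$ along $\Sigma$. By \eqref{V} the field $Z$ is bounded, so its trajectories can terminate only on $\partial M$. Let $\Phi:I\times\Sigma\to M$ be the flow starting from $\Sigma$. Here $I=[0,\infty)$ if no trajectory returns to $\partial M$, and otherwise $I=[0,t_0]$ with $t_0$ the first return time. Since $\omega$ is closed and $\omega(Z)=\epsilon$, we have $\Phi^*\omega=\epsilon\,dt$. So each $\Phi(t,\Sigma)$ is a leaf, and in the second case $\Phi(t_0,\Sigma)$ is an entire boundary component. No trajectory can return to $\Sigma$, where $Z$ points inward. It follows that $\Phi$ is a diffeomorphism onto an open subset $U$ of $M$.

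The function $u=t\circ\Phi^{-1}$ on $U$ has $du=\epsilon\omega$, and its sublevel sets are compact. If a smooth path $\gamma:[0,1]\to M$ has $\gamma([0,1))\subset U$, then $u$ is bounded along it, and so $\gamma(1)\in U$. Thus $U=M$. As $M$ is noncompact, $I=[0,\infty)$. Finally $u\geq0$, while $\partial_ru\to\epsilon$ at infinity by \eqref{V}, so $\epsilon=1$. We conclude that $M\cong[0,\infty)\times\Sigma$ and
\begin{equation}\label{hess}
V=\nabla u,\qquad \nabla^2u=-|\nabla u|\,k.
\end{equation}
For $t\geq1$ set $\Sigma_t=\{u=t-1\}$. Its normal towards infinity is $\nu_t=V/|V|$.

\smallskip
\noindent\textit{The geometry of the leaves.}
Restricting \eqref{hess} to $\Sigma_t$ gives $II=-k|_{\Sigma_t}$, which is (1). Since $W=0$, identity \eqref{div} reads $\mu+J(\nu_t)=0$. Together with $\mu\geq|J|$ this is (3).

For (2), note that a map $M\to SU(2)$ acts on spinors, and through $SO(3)$ on the frame, preserving the form of \eqref{conn}. Using such a map we may arrange that $\psi=(f,0)^T$ with $f>0$. In the new frame $e_3=\nu_t$. Since $\sigma_1\sigma_2=\sqrt{-1}\,\sigma_3$, the first component of $\bn_X\psi=0$ is
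\[
X(f)-\tfrac{\sqrt{-1}}{2}\,g(\nabla_Xe_1,e_2)f+\tfrac12k(X,e_3)f=0.
\]
Its imaginary part gives $g(\nabla_Xe_1,e_2)=0$. Thus $e_1,e_2$ is a parallel frame for the induced metric of the closed surface $\Sigma_t$, which is therefore a flat torus.

\smallskip
\noindent\textit{The umbilic case.}
Let $k=-g$ and $N=|\nabla u|$. By \eqref{hess} we have $dN=du$, so $N=u+c$ for a constant $c>0$. In the coordinates given by $\Phi$ the metric is $g=N^{-2}dN^2+g_N$, and $II=g_N$ becomes $N\partial_Ng_N=2g_N$. Hence
\[
g=N^{-2}dN^2+N^2\tilde g\qquad\text{on }[c,\infty)\times\Sigma,
\]
with $\tilde g$ flat. It remains to identify $\tilde g$. By \eqref{V}, for large $s$ every trajectory of $Z$ crosses $T_s$ transversally and exactly once. Projection along the trajectories is then a diffeomorphism from $(T_s,\hat g)$ to $(\Sigma,\tilde g)$, and by \eqref{V} its bi-Lipschitz constant tends to $1$. The Arzel\`a-Ascoli theorem gives an isometry in the limit. Thus $(M,g)$ is isometric to $([c,\infty)\times T^2,b)$. \qed

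\end{document}
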